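\documentclass[12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{case}{Case}

\begin{document}
\title{Identifying spillovers on imprecisely measured networks\\ without an outcome model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Network experiments often rely on one noisy record of who influences whom. \citet{hardy} prove that a mixture model for this setting is identified when outcomes are Gaussian and linear in degree, and they exclude binary outcomes. We characterize identification for arbitrary outcomes and unknown rates of missing and false links. With a known, overdispersed beta-binomial degree distribution and a positive false-link rate, the exact mixture model is identified whenever there is a spillover. With an unknown degree distribution, two models with spillovers generate the same subject-level data if and only if one is a random thinning of the other. Knowing the mean degree removes this ambiguity. So does a normal or Poisson outcome, a score on two or more binomial trials, or an exposure threshold of at least two treated peers. Finally, we give a closed-form estimator that is $\sqrt N$-consistent on one bounded-degree network, measured once.
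\end{abstract}

\onehalfspacing

\section{Introduction}

A randomized program can reach people who were never assigned to it. Deworming protects untreated schoolmates \citep{miguel}, and information about insurance passes between farmers \citep{cai}. To estimate such effects, researchers classify subjects by the treatments of their network neighbors \citep{ugander,aronow}. Recorded networks omit some relevant ties and include some irrelevant ones, however, and the rates of these errors are seldom known.

\citet{hardy} treat each subject's true exposure and degree as latent, which makes the observed outcome a finite mixture. Their Proposition 1 identifies the outcome parameters when the components are normal, with a common variance and means linear in degree. The proof separates the normal components and then labels them. The first step is unavailable for binary outcomes, and the authors state that their model is not identified in that case, which includes one-time technology adoption. Their method also requires the researcher to supply the true degree distribution.

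In this paper, we remove both requirements and determine what is lost by doing so. Proposition~\ref{prop:known} keeps a known beta-binomial degree distribution and shows that the outcome model can be dropped. Proposition~\ref{prop:thin}, our main result, also drops the degree distribution and allows richer exposure conditions. Point identification then fails in exactly one way: a random fraction of the true links can be deleted, and their influence absorbed into the outcome distributions. Proposition~\ref{prop:point} gives six conditions, any one of which restores point identification. Proposition~\ref{prop:est} turns the argument into an estimator. We use the exact mixture weights implied by random assignment. \citet{hardy} compute with a product form of these weights, for which Appendix~\ref{app:product} proves identification outside a null set of outcome distributions.

Our results relate to two literatures. The first corrects spillover estimates for network error. \citet{li} estimate unknown error rates from three replicates of the network, and \citet{zhang} allows nonparametric outcomes using two measures with missing links. \citet{lewbel} allow both kinds of error in a linear model, using two reports of each link. With one measurement, \citet{hayes} exploit a low-rank network, \citet{marray} corrects regression estimates using aggregate degree statistics, and \citet{weinstein} develop Bayesian inference and study identification in simplified settings. To our knowledge, nonparametric identification from one measurement, with both error rates unknown and no network model, has not been established before. The second literature identifies measurement error models without auxiliary data, apart from explicit exceptional distributions \citep{reiersol,schennach}. Proposition~\ref{prop:point}(d) is a network result of that kind.

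Section~\ref{sec:model} sets up the model, and Section~\ref{sec:info} derives two identities that survive mismeasurement. Section~\ref{sec:latent} presents the identification and estimation results, and Section~\ref{sec:disc} concludes. The propositions are proved in the appendices.

We use the following notation. Subject $i\in\{1,\dots,N\}$ has treatment $t_i\in\{0,1\}$ and outcome $y_i$. The true network is directed and binary. A given subject faces $n=N-1$ others, of whom $n_1\ge1$ are treated and $n_0\ge1$ are not. She has $x$ treated and $z$ untreated true influencers, so her degree is $d=x+z$. The recorded counterparts of $x$ and $z$ are $a$ and $b$. A prime marks a competing model and never a derivative.

\section{Spillovers in a randomized experiment}\label{sec:model}

\subsection{Exposure conditions}

We assume that a subject's potential outcomes depend on the treatments only through her own treatment and $\min(x,r)$, and we call $r\ge1$ the \emph{cap}. The case $r=1$ gives the four conditions $c_{kl}$ of \citet{hardy}, where $k$ is own treatment and $l=\mathbf 1[x\ge1]$. Larger caps include threshold models of complex contagion \citep{centola}. If no degree exceeds $r$, any dependence on the number of treated peers is allowed.

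Suppose the treated set is chosen uniformly among sets of a given size, independently of the network and the potential outcomes. This also covers independent assignment, conditional on the number treated. Draw a subject at random from one treatment arm, and let $Y$ be her outcome. List the treated others in random order, followed by the untreated others in random order, and let $g\in\{0,1\}^n$ indicate her true influencers in this list.

The list is a uniformly random ordering of the others. Given $d$, the vector $g$ is therefore uniform among vectors with $d$ ones, and independent of her potential outcomes. For every event $A$,
\begin{equation}\label{eq:T}
T_A(g):=\Pr(\text{true links}=g,\ Y\in A)=\binom nd^{-1}\pi(d)\,F_{\min(x,r),d}(A).
\end{equation}
Here $\pi$ is the degree distribution, with mean $\bar d$, and $F_{l,d}$ is the law of the potential outcome at exposure level $l$ among subjects of degree $d$. Equation \eqref{eq:T} assumes nothing about how the network was formed. The \emph{outcome laws} are those $F_{l,d}$ that occur with positive probability. Together with $\pi$, they determine the mean outcome under each exposure condition, over the degrees at which that condition is possible.

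There is a \emph{spillover} if $Y$ is not independent of $g$ given $d$. For $r=1$, this means that $F_{0,d}\ne F_{1,d}$ for some $1\le d\le n_0$ with $\pi(d)>0$.

\subsection{Mismeasurement}

As in \citet{hardy}, a true link is missed with probability $p\in[0,1)$ and an absent link is recorded with probability $q\in[0,1)$. Errors are independent across pairs and, given the network, independent of treatments and outcomes. Write $\lambda=1-p-q$, and let $\tilde g$ be the recorded version of $g$. With $K(1\mid0)=q$, $K(0\mid 1)=p$ and $K(0\mid v)+K(1\mid v)=1$, the joint law of $\tilde g$ and $Y$ is
\[
(KT_A)(\tilde g)=\sum_g T_A(g)\prod_j K(\tilde g_j\mid g_j).
\]
The operator $K$ commutes with permutations of the positions. It is a tensor power of a matrix with determinant $\lambda$, so it is invertible exactly when $\lambda\neq0$.\footnote{If $\lambda=0$, the record is independent of the truth. This case must be excluded in the Gaussian model too: if the slopes vanish and indirect exposure has probability $1/2$, the two intercepts can be exchanged.} By symmetry, the law of $(\tilde g,Y)$ carries the same information as that of $(a,b,Y)$.

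A \emph{model} is a tuple $M=(\pi,F,p,q)$. We write $M'=M$ if the two models have the same error rates and the same $T_A$ for all $A$. We call them \emph{observationally equivalent} if they give the same law of $(a,b,Y)$. All results are stated for one arm. Once $\pi$, $p$ and $q$ are determined there, inverting $K$ identifies the other arm, whether or not it has a spillover.

Finally, a family of distributions is \emph{mixture-free} if no member is a finite mixture, with positive weights, of members that are not all equal. The normal family with arbitrary means and variances is mixture-free, because finite normal mixtures are identifiable \citep{teicher}. So are the Poisson family and the binomial family with any fixed number of trials $\ge2$, since matching two factorial moments forces the mixing distribution to have variance zero. The Bernoulli family is not mixture-free.

\section{Characterizing the information that survives mismeasurement}\label{sec:info}

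Our first identity concerns the effect of moving one link from an untreated subject to a treated one. If a function $T$ on $\{0,1\}^n$ depends only on the two counts, write $T(x,z)$ for its value at any one vector with those counts, and set
\[
\nabla T(x,z)=T(x+1,z)-T(x,z+1),\qquad 0\le x<n_1,\quad 0\le z<n_0.
\]
These are successive differences along the diagonals $x+z=d$, so they can be prescribed freely. The function $T$ has cap $r$ exactly when $\nabla T(x,\cdot)=0$ for all $x\ge r$. A model has a spillover exactly when $\nabla T_A\neq0$ for some $A$. For a function $W$ of the recorded counts, define
\[
B_b[W]=\sum_{a=0}^{n_1-1}\binom{n_1-1}{a}\nabla W(a,b)\,u_0^{n_1-1-a}u_1^a .
\]
This is a homogeneous polynomial in $(u_0,u_1)$. Let $\ell_0=(1-q)u_0+qu_1$ and $\ell_1=pu_0+(1-p)u_1$.

\begin{lemma}\label{lem:swap}
There are numbers $C_{xb}$ such that
\begin{equation}\label{eq:swap}
B_b[KT]=\lambda\sum_{x=0}^{n_1-1}\binom{n_1-1}{x}C_{xb}\,\ell_0^{n_1-1-x}\ell_1^x ,
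\end{equation}
and $C_{x\cdot}=0$ whenever $\nabla T(x,\cdot)=0$. If $\lambda\ne0$, the converse holds too, and $T$ has cap $r\le n_1$ if and only if every $B_b[KT]$ is divisible by $\ell_0^{n_1-r}$.
\end{lemma}

\begin{proof}
Single out one treated and one untreated position. For $v,v^*\in\{0,1\}$,
\[
K(1\mid v)K(0\mid v^*)-K(0\mid v)K(1\mid v^*)=\lambda(v-v^*).
\]
Hence $\nabla(KT)=\lambda K(\nabla T)$, where on the right $K$ acts on the other $n-2$ positions. Let $C_{x\cdot}$ be the image of $\nabla T(x,\cdot)$ under $K$ acting on the remaining untreated positions. Multiply by $\prod_j u_{\tilde g_j}$ over the remaining treated positions and sum. Each of these contributes $K(0\mid g_j)u_0+K(1\mid g_j)u_1=\ell_{g_j}$, which gives \eqref{eq:swap}. If $\lambda\neq0$, then $K$ is invertible and $\ell_0,\ell_1$ are linearly independent, and the last claims follow.
\end{proof}

Thus the false-link rate is a multiple root of an observable polynomial. Our second identity is the usual correction for misclassified links \citep{chang,lewbel}. For a set $S$ of positions, let $U_A(S)=\Pr(Y\in A,\ g_j=1\text{ for all }j\in S)$. Since $E[\tilde g_j-q\mid g,Y]=\lambda g_j$,
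\begin{equation}\label{eq:mom}
E\Big[\mathbf 1[Y\in A]\prod_{j\in S}(\tilde g_j-q)\Big]=\lambda^{|S|}U_A(S).
\end{equation}
For given $q$, the left sides determine the law of $(\tilde g,Y)$. By inclusion--exclusion, $U_A$ determines $T_A$.

\section{The latent variable model}\label{sec:latent}

\subsection{Identification with a known degree distribution}

We begin with the information used by \citet{hardy}, namely the conditional laws of the outcome given the recorded counts. The degree is $\mathrm{Bin}(n,\theta)$, where $\theta$ has a beta distribution with known mean $\mu\in(0,1)$ and variance $\rho\mu(1-\mu)$. The value $\rho=0$ means that $\theta=\mu$.

\begin{prop}\label{prop:known}
Let $r=1$, $n_1\ge4$ and $\rho\in[0,1)$. Let $M$ have a spillover and $p+q\ne1$. Suppose $M'$ has the same beta-binomial degree distribution and the same law of $Y$ given $(a,b)$, for every $(a,b)$.
\begin{enumerate}
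\item[(i)] If $q>0$ and $\rho>0$, then $M'=M$, with no restriction on the outcome laws.
\item[(ii)] If $q=0$ or $\rho=0$, then $M'=M$ provided that the outcome laws of both models lie in one mixture-free family.
\end{enumerate}
If $(1-\mu)(1-\rho)\ge\rho$, it is enough that $n_1\ge3$. For binary outcomes, identification can fail in each of the cases $q=0$, $\rho=0$ and $n_1\le2$.
\end{prop}

\begin{proof}
See Appendix~\ref{app:known}.
\end{proof}

Under these side conditions and the exact weights, the Gaussian linear model is a special case. If $n_0\ge2$, two distinct regression lines differ at $d=1$ or $d=2$, which gives a spillover, and the laws at these two degrees determine the coefficients. Part (i) also covers binary outcomes. A single Bernoulli mixture reveals little, but the mixtures for different $(a,b)$ share their components, and this is enough.

\subsection{Identification with an unknown degree distribution}

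We now leave $\pi$ unrestricted and use the joint law of $(a,b,Y)$. For $s\in(0,1]$, call a model $M^\circ$ an \emph{$s$-thinning} of $M$ if $q^\circ=q$, $s\lambda^\circ=\lambda$, and its true links and outcome are distributed as follows. Draw $(g,Y)$ from $M$, leave $Y$ unchanged, and retain each link of $g$ independently with probability $s$. The last requirement is equivalent to
\begin{equation}\label{eq:thin}
U^\circ_A(S)=s^{|S|}U_A(S)\qquad\text{for all $A$ and $S$}.
\end{equation}

\begin{prop}\label{prop:thin}
Consider all models with cap $r$, with arbitrary degree distributions, outcome laws and error rates. Let $M$ have a spillover and $p+q\neq1$.
\begin{enumerate}
\item[(i)] If $n_1\ge2r$, a model $M'$ is observationally equivalent to $M$ if and only if one of the two is a thinning of the other. In particular, $q$ and the sign of $1-p-q$ are identified.
\item[(ii)] If in addition $p+q<1$, there is $p^*\in[p,1-q)$ such that the models equivalent to $M$ consist of exactly one model for each $p'\in[0,p^*]$.
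\item[(iii)] If $n_1<2r$, then $q$ need not be identified, even with binary outcomes and a known degree distribution.
\end{enumerate}
\end{prop}

\begin{proof}
See Appendix~\ref{app:thin}.
\end{proof}

The identified set is therefore a single curve. Some effects are constant along it. By \eqref{eq:thin}, the outcome distribution of a subject who is \emph{truly} linked to a given set of positions is always identified. This includes the contrast between having a true link from a treated subject and having one from an untreated subject.

Exposure effects do vary along the curve. Let $r=1$, $p>0$, $p+q<1$ and $d\sim\mathrm{Bin}(n,\theta)$ with $0<\theta<1$, as in an Erd\H os--R\'enyi graph. After thinning, each empty position hides a deleted link independently with probability $\theta^\circ=\theta(1-s)/(1-s\theta)$. If $Y=\mathbf 1[x\ge1]$, the spillover effect is $1$ in $M$ and $(1-\theta^\circ)^{n_1}$ in its thinning. Some further restriction is thus necessary, and the next result shows that little is needed.

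\begin{prop}\label{prop:point}
Let $M$ and $M'$ be observationally equivalent as in Proposition~\ref{prop:thin}(i). Each of the following conditions implies $M'=M$.
\begin{enumerate}
\item[(a)] The two models have the same mean degree.
\item[(b)] The outcome laws of both lie in one mixture-free family.
\item[(c)] Within each model, the outcome laws are translates of one distribution on the real line, which may differ between the models.
\item[(d)] The cap is one, and in both models the mean of $F_{1,d}$ is affine in $d$. In $M$ the slope is nonzero, and $\pi$ is not proportional on $\{d\ge1\}$ to any $\mathrm{Bin}(m,\vartheta)$ distribution with $\vartheta\in(0,1]$.
\item[(e)] The outcome laws depend on $x$ only through $\mathbf 1[x\ge h]$ in $M$ and $\mathbf 1[x\ge h']$ in $M'$, where $2\le h\le r$ and $1\le h'\le r$.
\item[(f)] The cap is one, and the models remain equivalent in a second experiment with the same parameters and $n_0^*<n_0$ untreated others. Either $n_0^*=n_0-1$, or no degree exceeds $n_0^*+1$.
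\end{enumerate}
\end{prop}

\begin{proof}
See Appendix~\ref{app:thin}.
\end{proof}

Part (a) says that one number replaces both the outcome model and the degree distribution. It agrees with the simulation finding of \citet{hardy} that the assumed density matters more than the assumed dispersion. Part (b) covers their five-question test score, with arbitrary success probabilities and no knowledge of the degrees. Part (e) shows that simple contagion is the only threshold model subject to the ambiguity. Part (f) shows that independent assignment on many comparable networks of equal size needs no further restriction, since the number treated then varies.

Part (d) needs only a conditional mean, but some exception is unavoidable. In the Erd\H os--R\'enyi example, suppose $F_{l,d}$ has mean $\alpha_l+\beta_ld$. In the thinning, the mean at degree $d$ and exposure level $l$ is
\[
\alpha_1+\beta_1\{d+(n-d)\theta^\circ\}+(1-l)(1-\theta^\circ)^{n_1}\big[\alpha_0-\alpha_1+(\beta_0-\beta_1)\{d+(n_0-d)\theta^\circ\}\big],
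\]
which is again affine in $d$.

\subsection{Estimation}

We next show that the mean degree also suffices for estimation from one network. Consider a sequence of fixed networks whose in- and out-degrees are at most a constant $L$, and write $d_i$ for the in-degree of subject $i$. Let $r=1$, with fixed potential outcomes $Y_i(c_{kl})\in[-1,1]$. For subjects with $d_i=0$, put $Y_i(c_{k1})=Y_i(c_{k0})$. The targets are $\mu_{kl}=N^{-1}\sum_iY_i(c_{kl})$.

Subjects are treated independently with known probability $\gamma\in(0,1)$. The error rates are $p<1$ and $q=\kappa/N$, with $p$ and $\kappa\ge0$ fixed and unknown. The researcher knows $\bar d=N^{-1}\sum_id_i$. With $0^0=1$, define
\begin{align*}
\widehat\Gamma_k(w,v)&=\frac1N\sum_i\frac{\mathbf 1[t_i=k]}{\Pr(t_i=k)}\,y_i\Big(\frac{w-(1-\gamma)v}{\gamma}\Big)^{a_i}v^{b_i},\\
\widehat H(w)&=\Big[\sum_{k=0}^1\int_0^1\{\widehat\Gamma_k(w,v)-\widehat\Gamma_k(w,1)\}^2\,dv\Big]^{1/2}.
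\end{align*}
The estimators, set to zero when undefined, are
\[
\widehat\kappa=\log\frac{\widehat H(1)}{\widehat H(0)},\qquad
\widehat p=1-\frac{N^{-1}\sum_i(a_i+b_i)-\widehat\kappa}{\bar d},\qquad
\widehat\mu_{kl}=\widehat\Gamma_k\Big(1,\frac{(1-l)/(1-\gamma)-\widehat p}{1-\widehat p}\Big).
\]
The last step undoes the loss of links by extrapolating a generating function, an idea that goes back to \citet{good}.

\begin{prop}\label{prop:est}
Let $\delta_{ik}=Y_i(c_{k1})-Y_i(c_{k0})$, and suppose that
\[
\liminf_{N\to\infty}\ \max_{k,d}\Big|\frac1N\sum_{i:\,d_i=d}\delta_{ik}\Big|>0 .
\]
Then $\widehat\kappa-\kappa$, $\widehat p-p$ and all four differences $\widehat\mu_{kl}-\mu_{kl}$ are $O_P(N^{-1/2})$.
\end{prop}

\begin{proof}
See Appendix~\ref{app:est}.
\end{proof}

\section{Discussion}\label{sec:disc}

Random assignment lets the outcome act as a check on the recorded network. A spillover reveals the false-link rate, and the only remaining question is how many true links went unrecorded. A mean degree or a mild restriction on outcomes answers that question.

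Several limits remain. Errors must be independent, with common rates. Our non-identification results concern subject-level data, and features such as reciprocal reports may carry more information. Proposition~\ref{prop:est} establishes a rate, but the constant can be large and we make no claim of efficiency. For the product weights of Appendix~\ref{app:product}, we have not determined whether the exceptional null set contains any model with a spillover.

\begin{spacing}{1}
\begin{thebibliography}{99}\small
\bibitem[Aronow and Samii(2017)]{aronow} Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. \emph{Ann. Appl. Stat.} 11, 1912--1947.
\bibitem[Bochnak et al.(1998)]{bochnak} Bochnak, J., Coste, M. and Roy, M.-F. (1998). \emph{Real Algebraic Geometry}. Springer.
\bibitem[Cai et al.(2015)]{cai} Cai, J., de Janvry, A. and Sadoulet, E. (2015). Social networks and the decision to insure. \emph{Am. Econ. J. Appl. Econ.} 7(2), 81--108.
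\bibitem[Centola and Macy(2007)]{centola} Centola, D. and Macy, M. (2007). Complex contagions and the weakness of long ties. \emph{Am. J. Sociol.} 113, 702--734.
\bibitem[Chang et al.(2022)]{chang} Chang, J., Kolaczyk, E. D. and Yao, Q. (2022). Estimation of subgraph densities in noisy networks. \emph{J. Am. Stat. Assoc.} 117, 361--374.
\bibitem[Good and Toulmin(1956)]{good} Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43, 45--63.
\bibitem[Hardy et al.(2019)]{hardy} Hardy, M., Heath, R. M., Lee, W. and McCormick, T. H. (2019). Estimating spillovers using imprecisely measured networks. arXiv:1904.00136.
\bibitem[Hayes and Levin(2026)]{hayes} Hayes, A. and Levin, K. (2026). Estimating peer effects in noisy, low-rank networks via network smoothing. arXiv:2605.03204.
\bibitem[Karlin and Studden(1966)]{karlin} Karlin, S. and Studden, W. J. (1966). \emph{Tchebycheff Systems}. Interscience.
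\bibitem[Lewbel et al.(2025)]{lewbel} Lewbel, A., Qu, X. and Tang, X. (2025). Estimating social network models with link misclassification. arXiv:2509.07343.
\bibitem[Li et al.(2021)]{li} Li, W., Sussman, D. L. and Kolaczyk, E. D. (2021). Causal inference under network interference with noise. arXiv:2105.04518.
\bibitem[Marray(2024)]{marray} Marray, K. (2024). Estimating spillover effects from sampled connections. arXiv:2410.17154.
\bibitem[Miguel and Kremer(2004)]{miguel} Miguel, E. and Kremer, M. (2004). Worms: identifying impacts on education and health in the presence of treatment externalities. \emph{Econometrica} 72, 159--217.
\bibitem[Reiers{\o}l(1950)]{reiersol} Reiers{\o}l, O. (1950). Identifiability of a linear relation between variables which are subject to error. \emph{Econometrica} 18, 375--389.
\bibitem[Schennach and Hu(2013)]{schennach} Schennach, S. M. and Hu, Y. (2013). Nonparametric identification and semiparametric estimation of classical measurement error models without side information. \emph{J. Am. Stat. Assoc.} 108, 177--186.
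\bibitem[Steele(1986)]{steele} Steele, J. M. (1986). An Efron--Stein inequality for nonsymmetric statistics. \emph{Ann. Stat.} 14, 753--758.
\bibitem[Teicher(1963)]{teicher} Teicher, H. (1963). Identifiability of finite mixtures. \emph{Ann. Math. Stat.} 34, 1265--1269.
\bibitem[Ugander et al.(2013)]{ugander} Ugander, J., Karrer, B., Backstrom, L. and Kleinberg, J. (2013). Graph cluster randomization: network exposure to multiple universes. \emph{Proc. KDD}, 329--337.
\bibitem[Weinstein and Nevo(2025)]{weinstein} Weinstein, B. and Nevo, D. (2025). Bayesian estimation of causal effects using proxies of a latent interference network. arXiv:2505.08395.
\bibitem[Zhang(2020)]{zhang} Zhang, L. (2020). Spillovers of program benefits with missing network links. arXiv:2009.09614.
\end{thebibliography}
\end{spacing}

\appendix

\section{Proof of identification with a known degree distribution}\label{app:known}

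Any given recorded vector with $k$ ones has probability
\[
m_k=E\big[(q+\lambda\theta)^k(1-q-\lambda\theta)^{n-k}\big]>0 .
\]
For $q>0$, put $\phi_k=m_k/\{q^k(1-q)^{n-k}\}$. For $\rho>0$, the beta parameters of $\theta$ are $\nu_1=\mu(1-\rho)/\rho$ and $\nu_0=(1-\mu)(1-\rho)/\rho$. The next lemma uses the classical method of counting sign changes \citep{karlin}.

\begin{lemma}\label{lem:window}
Let $\rho>0$. Among error rates with $q>0$ and $\lambda\ne0$, any four consecutive terms of $(\phi_0,\dots,\phi_n)$, known up to a common factor, determine $(p,q)$. Three terms suffice if $\nu_0\ge1$.
\end{lemma}

\begin{proof}
Set
\[
\omega=\frac q{1-q},\qquad \eta=\frac{pq}{(1-p)(1-q)},\qquad D=1-\frac{\lambda\theta}{1-q},\qquad \zeta=\frac{1+\lambda\theta/q}{D},
\]
so that $\phi_k=E[\zeta^kD^n]$. Up to nonzero constant factors, $\zeta-1$, $1-\eta\zeta$, $1+\omega\zeta$ and $d\zeta/d\theta$ equal $\theta/D$, $(1-\theta)/D$, $1/D$ and $1/D^2$, respectively. Changing variables gives $\phi_k\propto\int_I\zeta^kf(\zeta)\,d\zeta$, where
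\[
f(\zeta)=|\zeta-1|^{\nu_1-1}\,|1-\eta\zeta|^{\nu_0-1}\,(1+\omega\zeta)^{-\Lambda},\qquad \Lambda=n+\nu_1+\nu_0 .
\]
Here $I$ is the open interval between $1$ and $1/\eta$, with $1/0=\infty$. It lies to the right of $1$ if $\lambda>0$ and to the left if $\lambda<0$.

Suppose $(p',q')$ gives proportional terms. The sign of $\phi_{k+1}/\phi_k-1$ is that of $\lambda$, so $I$ and $I'$ lie on the same side of $1$, and we may assume $I\subseteq I'$. Extend $f$ by zero outside $I$, and rescale $f'$ so that $\int_{I'}\zeta^k(f-f')\,d\zeta=0$ for the given consecutive values $k=k_0,k_0+1,\dots$. On $I$,
\[
(1-\eta\zeta)(1-\eta'\zeta)\frac{d}{d\zeta}\log\frac f{f'}
=(\nu_0-1)(\eta'-\eta)+\Lambda(\omega'-\omega)\,\frac{|1-\eta\zeta|}{1+\omega\zeta}\cdot\frac{|1-\eta'\zeta|}{1+\omega'\zeta}.
\]
The last two fractions are positive and strictly monotone in the same direction. The right side is therefore identically zero or has at most one zero. Hence $f-f'$ changes sign at most twice on $I$. It is negative on $I'\setminus I$, so it changes sign at most three times on $I'$.

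If $\nu_0\ge1$, there are at most two changes. This is clear if $I=I'$. If $I\neq I'$ and $\nu_0>1$, then $f/f'\to0$ at $1/\eta$, so no change occurs there. If $\nu_0=1$, then $f/f'$ is monotone on $I$.

Choose a nonzero polynomial $J$, of degree at most three (two if $\nu_0\ge1$), such that $J(f-f')\ge0$ on $I'$. Since $\int\zeta^{k_0}J(f-f')\,d\zeta=0$, we have $f=f'$ almost everywhere. The supports give $\eta=\eta'$, and then the displayed derivative gives $\omega=\omega'$. These two numbers determine $(p,q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:known}]
Let $R_A(a,b)=\Pr(Y\in A\mid a,b)$, so that $KT_A=m_{a+b}R_A$. It suffices to show $(p,q)=(p',q')$, since we can then invert $K$. Lemma~\ref{lem:swap} with $r=1$ gives
\begin{equation}\label{eq:cond}
m_{a+b+1}\nabla R_A(a,b)=\lambda C_{0b}\,q^a(1-q)^{n_1-1-a},\qquad 0\le a<n_1,
\end{equation}
and likewise for $M'$. Choose $A$ and $b$ with $C_{0b}\neq0$. Taking $a=0$ shows that $\lambda'\ne0$ and that $M'$ has a spillover. Taking $a=1$ shows that $q'=0$ if and only if $q=0$. When $q>0$, \eqref{eq:cond} says that $\phi_{a+b+1}\nabla R_A(a,b)$ is nonzero and does not depend on $a$. Consequently,
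\begin{equation}\label{eq:window}
(\phi_{b+1},\dots,\phi_{b+n_1})\propto(\phi'_{b+1},\dots,\phi'_{b+n_1}).
\end{equation}
Below, $F(g)$ is the law of $Y$ given the true links, and $R(\tilde g)$ is its law given the recorded links.

\begin{case}
$q>0$ and $\rho>0$. Apply Lemma~\ref{lem:window} to \eqref{eq:window}.
\end{case}

\begin{case}
$q>0$ and $\rho=0$. Given $\tilde g$, the entries of $g$ are independent. Let $\epsilon_v=\Pr(g_j=0\mid\tilde g_j=v)$. Direct calculation gives $\phi_{k+1}/\phi_k=\epsilon_0/\epsilon_1$. By \eqref{eq:window}, $\epsilon_v=s\epsilon_v'$ for both $v$, and by symmetry we may assume $s\le1$.

The posterior under $M$ is thus obtained from the posterior under $M'$ by filling each empty position independently with probability $1-s$. Since $K'$ is invertible, $F'(g)$ must be the average of $F$ over this filling of $g$. If $s<1$, then $F'(0,\dots,0)$ is a mixture, with positive weights, of all the outcome laws of $M$. These are not all equal, which contradicts the mixture-free assumption. So $\epsilon_v=\epsilon'_v$. As $\epsilon_0\ne\epsilon_1$, the equation $1-\mu=\sum_v\epsilon_v\Pr(\tilde g_j=v)$ determines the law of $(g_j,\tilde g_j)$, and hence $(p,q)$.
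\end{case}

\begin{case}
$q=0$. In both models, $R(\tilde g)$ is a mixture of the laws $F(g)$ with $g\ge\tilde g$ coordinatewise, with positive weight on $g=\tilde g$. Let $F^*=R(1,\dots,1)$, and let $g^*$ be a maximal vector with $R(g^*)\ne F^*$. Downward induction gives $F(g)=F'(g)=F^*$ for all $g\ge g^*$ other than $g^*$. Therefore
\[
\tau F(g^*)+(1-\tau)F^*=\tau'F'(g^*)+(1-\tau')F^*\neq F^*,
\]
where $\tau=\Pr(g=g^*\mid\tilde g=g^*)$. The reciprocal of $\tau$ is $\sum_{g\ge g^*}p^{|g|-|g^*|}\Pr(g)/\Pr(g^*)$, which is strictly increasing in $p$. If $p\ne p'$, we may assume $\tau<\tau'$. Then $F'(g^*)$ is a mixture of the distinct laws $F(g^*)$ and $F^*$, with weight $\tau/\tau'\in(0,1)$ on the first. This is a contradiction.
\end{case}

It remains to give the binary counterexamples. If $q=0$ and $p>0$, then \eqref{eq:cond} shows that $R$ itself has cap one, so the error-free model with $F'=R$ fits the same conditional laws.

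If $\rho=0$ or $n_1\le2$, then $(\phi_1,\dots,\phi_{n_1})$ is determined up to scale by $\phi_2/\phi_1$. A continuous real function on an open subset of the plane is not injective, so two distinct pairs of positive error rates with $p+q<1$ give proportional vectors. Choose $W$ with $\nabla W(a,0)=1/\phi_{a+1}$ and $\nabla W(a,b)=0$ for $b\ge1$. Set $R_{\{1\}}=1/2+\epsilon W$ with $\epsilon\ne0$. For either pair of error rates, Lemma~\ref{lem:swap} shows that $K^{-1}(m_{a+b}R_{\{1\}})$ has cap one and a nonzero $\nabla$. It equals $\Pr(g)/2+O(\epsilon)$, so it defines a binary model when $\epsilon$ is small.
\end{proof}

\section{Proof of identification with an unknown degree distribution}\label{app:thin}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
(i) Suppose the models are equivalent. By Lemma~\ref{lem:swap}, $B=B_b[KT_A]$ is nonzero for some $A$ and $b$. Since $B=B_b[K'T'_A]$ as well, $\lambda'\ne0$ and $M'$ has a spillover. The polynomial $B$ has degree $n_1-1$ and is divisible by both $\ell_0^{n_1-r}$ and $(\ell_0')^{n_1-r}$. If $q\ne q'$, these factors are coprime, so $2(n_1-r)\le n_1-1$. This contradicts $n_1\ge2r$. Hence $q=q'$, and \eqref{eq:mom} gives
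\begin{equation}\label{eq:scale}
U'_A(S)=s^{|S|}U_A(S),\qquad s=\lambda/\lambda' .
\end{equation}
Taking $|S|=1$ and $A$ the whole outcome space yields $\bar d'=s\bar d$. Both means are positive because both models have spillovers, so $s>0$. By \eqref{eq:thin}, $M'$ is a thinning of $M$ if $s\le1$, and $M$ is a thinning of $M'$ otherwise. Conversely, \eqref{eq:mom} and \eqref{eq:thin} show that thinning preserves the observed law.

(ii) By (i), an equivalent model has $q'=q$ and $p'\in[0,1-q)$. For each such $p'$ the only candidate is $T'_A=(K')^{-1}KT_A$. This is a signed measure in $A$, depends only on $(x,z)$, and has cap $r$ by Lemma~\ref{lem:swap}. When $A$ is the whole space, it depends only on $d$ and sums to one. It therefore defines a model exactly when it is nonnegative for every $A$.

This condition is closed in $p'$ and holds at $p'=p$. If it holds at $p'$, it holds at every smaller value, because the candidate there is a thinning of $T'$ by \eqref{eq:scale}. Finally, $\lambda\bar d=\lambda'\bar d'\le\lambda'n$ keeps $p'$ away from $1-q$.

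(iii) A cap above $n_1$ is the same as a cap of $n_1$, so assume $r\le n_1<2r$. Let $\pi=\mathrm{Bin}(n,1/2)$, and take distinct values $p=q$ and $p'=q'$ in $(0,1/2)$. Both $K$ and $K'$ then preserve constant functions. Choose $W$ with $B_b[W]=\ell_0^{n_1-r}(\ell_0')^{r-1}$ for all $b$. For small $\epsilon\ne0$, the functions
\[
T_{\{1\}}=2^{-n-1}+\epsilon K^{-1}W,\qquad T'_{\{1\}}=2^{-n-1}+\epsilon(K')^{-1}W
\]
take values in $(0,2^{-n})$, and so define binary models with the same observed law. Since $r-1\ge n_1-r$, Lemma~\ref{lem:swap} shows that both have cap $r$ and a spillover.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
In each case we show that $s=1$ in \eqref{eq:scale}. Note that both models have spillovers and that, by \eqref{eq:scale}, they have the same maximum degree $m$.

(a) This follows from $\bar d'=s\bar d$.

(b) If $s\ne1$, consider the outcome law at degree zero in the thinner model. It is a mixture, with positive weights, of all the outcome laws of the denser model, and these are not all equal.

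(c) A subject who retains $m$ links has lost none, so the two models share an outcome law. All their outcome laws thus lie in one translation family, and by (b) it suffices to show that this family is mixture-free. Suppose the translate by $c$ is a mixture of translates by $c_j$ with weights $w_j>0$. Dividing characteristic functions near the origin gives $\sum_jw_je^{\mathrm i\xi(c_j-c)}=1$ for small $\xi$, so every $c_j=c$.

(d) Suppose $s\neq1$, and write the means as $\alpha+\beta d$ and $\alpha'+\beta'd$. Let $e_k$ be the probability that $k$ given positions are all true links, with $e_{n+1}=0$. If $|S|=k$ and $S$ contains a treated position, then
\[
E\Big[Y\prod_{j\in S}g_j\Big]=\alpha e_k+\beta\{ke_k+(n-k)e_{k+1}\}.
\]
By \eqref{eq:scale}, the same quantity under $M'$ is $s^k$ times as large, and $e'_k=s^ke_k$. Hence
\[
(\beta-s\beta')(n-k)e_{k+1}=\{\alpha'-\alpha+k(\beta'-\beta)\}e_k,\qquad 1\le k\le n.
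\]
At $k=m$ the left side vanishes, so the term in braces equals $(\beta-\beta')(m-k)$ for all $k$.

The hypothesis on $\pi$ implies $m\ge2$. If $\beta=s\beta'$, then $k=1$ gives $\beta=\beta'$ and so $\beta=0$, which is excluded. Thus $(n-k)e_{k+1}=\vartheta(m-k)e_k$ for some $\vartheta$, and $\vartheta>0$ because $e_2>0$. The $k$th factorial moment of $d$ is $n(n-1)\cdots(n-k+1)e_k$. For $k\ge1$ it is therefore $c\,m(m-1)\cdots(m-k+1)\vartheta^k$ with a constant $c>0$, and so
\[
E[u^d]=1-c+c(1-\vartheta+\vartheta u)^m .
\]
The coefficient of $u^{m-1}$ is nonnegative, so $\vartheta\le1$. This contradicts the hypothesis on $\pi$.

(e) In $M$, only the term $x=h-1$ of \eqref{eq:swap} can be nonzero, and similarly in $M'$. Since $q=q'$,
\[
\ell_0^{n_1-h}\ell_1^{h-1}\propto\ell_0^{n_1-h'}(\ell_1')^{h'-1}.
\]
Neither $\ell_1$ nor $\ell_1'$ is proportional to $\ell_0$, so $h=h'$. As $h\ge2$, it follows that $\ell_1\propto\ell_1'$, that is, $p=p'$.

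(f) Equation \eqref{eq:scale} holds in both experiments with the same $s$. For $1\le d\le n_0$, put $\Delta_d=\binom nd^{-1}\pi(d)\{F_{0,d}(A)-F_{1,d}(A)\}$, and choose $A$ so that these are not all zero. Let $j$ be the largest index with $\Delta_j\ne0$. Setting $F_{1,0}=F_{0,0}$, a set $S$ of $k$ untreated positions has
\[
U_A(S)=\sum_{d\ge k}\binom{n-k}{d-k}\binom nd^{-1}\pi(d)F_{1,d}(A)+V_k(n_0),\qquad
V_k(n_0)=\sum_{d=\max(k,1)}^{n_0}\binom{n_0-k}{d-k}\Delta_d .
\]
For a set of size $k$ that contains a treated position, only the first sum appears. Thus $V'_k(n_0)=s^kV_k(n_0)$ for $1\le k\le n_0$. This shows that $j$ is the same in both models and that $\Delta'_j=s^j\Delta_j$.

By assumption $j-1\le n_0^*$, so we can compare sets of $j-1$ untreated positions across the two experiments. Their values of $U_A$ differ by $V_{j-1}(n_0)-V_{j-1}(n_0^*)=(n_0-n_0^*)\Delta_j$. Hence $\Delta_j'=s^{j-1}\Delta_j$ as well, and $s=1$.
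\end{proof}

\section{Proof of the estimation result}\label{app:est}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
Write $\xi=\{w-(1-\gamma)v\}/\gamma$ and $e(v)=(1-\gamma)\{p+(1-p)v\}$. The product $\xi^{a_i}v^{b_i}$ has one independent factor for each other subject. A non-influencer's factor has mean $1+q(w-1)$. An influencer's factor has mean $p+(1-p)w$, of which $e(v)$ comes from the event that she is untreated. When $t_i=k$, we have $y_i=Y_i(c_{k1})-\delta_{ik}\mathbf 1[x_i=0]$. Therefore
\begin{equation}\label{eq:mean}
E\widehat\Gamma_k(w,v)=\frac1N\sum_i\{1+q(w-1)\}^{n-d_i}\Big[Y_i(c_{k1})\{p+(1-p)w\}^{d_i}-\delta_{ik}e(v)^{d_i}\Big].
\end{equation}

We next bound the fluctuations. Fix $w\in\{0,1\}$ and a radius $R$, let $v$ be complex with $|v|\le R$, and let $R_1\ge1$ bound $|\xi|$ and $|v|$. Given the treatments, the summands of $\widehat\Gamma_k$ are independent. Their second moments are at most a constant times $R_1^{2L}\exp(\kappa R_1^2)$, so the conditional variance of $\widehat\Gamma_k$ is $O(1/N)$.

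The conditional mean of summand $i$ is a bounded function of the treatments of $i$ and her influencers, times a product of factors $1+q(\xi-1)$ or $1+q(v-1)$ over her non-influencers. Changing $t_j$ changes it by $O(1)$ for at most $L+1$ values of $i$, and by $O(1/N)$ for the rest. The conditional mean of $\widehat\Gamma_k$ thus changes by $O(1/N)$. The Efron--Stein inequality \citep{steele} bounds the variance of a function of independent variables by half the sum of the expected squared changes from resampling each one. It follows that $E|\widehat\Gamma_k-E\widehat\Gamma_k|^2=O(1/N)$, uniformly over $|v|\le R$. Since $\widehat\Gamma_k-E\widehat\Gamma_k$ is a polynomial in $v$, Cauchy's formula on the circle $|v|=R$ gives
\begin{equation}\label{eq:sup}
\sup_{|v|\le R/2}\big|\widehat\Gamma_k(w,v)-E\widehat\Gamma_k(w,v)\big|=O_P(N^{-1/2}).
\end{equation}

Now $\{1+q(w-1)\}^{n-d_i}=\exp\{\kappa(w-1)\}+O(1/N)$. By \eqref{eq:mean} and \eqref{eq:sup},
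\[
\widehat H(w)=\exp\{\kappa(w-1)\}H+O_P(N^{-1/2}),\qquad
H^2=\sum_k\int_0^1\Big[\frac1N\sum_i\delta_{ik}\{e(v)^{d_i}-e(1)^{d_i}\}\Big]^2dv .
\]
The polynomials $e(v)^d-e(1)^d$ for $1\le d\le L$ are linearly independent, so the hypothesis keeps $H$ away from zero. This proves the claim for $\widehat\kappa$. The hypothesis also keeps $\bar d$ away from zero. The average recorded degree has mean $(1-p)\bar d+\kappa+O(1/N)$ and variance $O(1/N)$, which proves the claim for $\widehat p$.

Finally, let $v_l=\{(1-l)/(1-\gamma)-p\}/(1-p)$. Then $e(v_l)=1-l$, so \eqref{eq:mean} gives $E\widehat\Gamma_k(1,v_l)=\mu_{kl}$. The estimator evaluates $\widehat\Gamma_k(1,\cdot)$ at $v_l+O_P(N^{-1/2})$. The polynomial $E\widehat\Gamma_k(1,\cdot)$ has degree at most $L$ and bounded coefficients, so \eqref{eq:sup} with $R$ large enough completes the proof.
\end{proof}

\section{Identification under product weights}\label{app:product}

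When $\rho>0$, the counts $x$ and $z$ share the variable $\theta$ and are dependent. The weights $\tau_i$ of \citet{hardy} instead multiply two separate posteriors, as if $x$ and $z$ were independent beta-binomials. We show that arbitrary outcome laws are almost always identified under these weights as well.

Let $r=1$, and let $P_{ax}=\Pr(x\mid a)$ and $Q_{bz}=\Pr(z\mid b)$ be the two posterior matrices. For an event $A$, the conditional probabilities form the matrix $P\Phi Q^\top$, where $\Phi_{xz}=F_{\min(x,1),x+z}(A)$. The matrices $\Phi$ lie in the linear space $\mathcal V$ defined by $\Phi_{x+1,z}=\Phi_{x,z+1}$ for $x\ge1$.

\begin{prop}
Let $n_1,n_0\ge3$ and $\rho>0$, and fix $(p,q)$ with $q>0$ and $p+q\ne1$. There is a set $\mathcal E\subset\mathcal V$ of codimension at least $n_0-2$, and hence of Lebesgue measure zero, with the following property. If $\Phi\notin\mathcal E$ for some event $A$, then the conditional laws under the product weights determine $p$, $q$ and all outcome laws, among all models with the same priors.
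\end{prop}

\begin{proof}
The matrices $P$ and $Q$ are invertible and their rows sum to one. It therefore suffices to determine $(p,q)$. A competitor with $\lambda'=0$ has constant conditional probabilities, which forces $\Phi$ to be constant. Put the constant matrices in $\mathcal E$.

Now fix $(p',q')\neq(p,q)$ with $\lambda'\neq0$. This competitor can match $\Phi$ only if $\Phi$ lies in the subspace
\[
\mathcal E_{p',q'}=\big\{\Phi\in\mathcal V:\ (P')^{-1}P\,\Phi\,\{(Q')^{-1}Q\}^\top\in\mathcal V\big\}.
\]
The column $x=0$ of $P$ is proportional to $(1/\phi_0,\dots,1/\phi_{n_1})$, with $\phi_k$ computed using $n_1$ in place of $n$. It is not proportional to the same column of $P'$. This follows from Lemma~\ref{lem:window} if $q'>0$, and from $P'_{10}=0$ if $q'=0$. Hence the column $x=0$ of $(P')^{-1}P$, which we call $u$, has a nonzero entry $u_x$ with $x\ge1$.

Every matrix supported on the row $x=0$ belongs to $\mathcal V$. Its image in the definition of $\mathcal E_{p',q'}$ is $uv^\top$, where $v$ is an invertible linear function of that row. Membership in $\mathcal V$ requires $u_{x+1}v_z=u_xv_{z+1}$ for $1\le x<n_1$ and $0\le z<n_0$. Choosing $x$ with $(u_x,u_{x+1})\neq(0,0)$ gives $n_0$ independent equations on $v$. So $\mathcal E_{p',q'}$ has codimension at least $n_0$ in $\mathcal V$.

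The entries of $P'$ and $Q'$ are rational in $(p',q')$, so the set of triples $(p',q',\Phi)$ with $\Phi\in\mathcal E_{p',q'}$ is semialgebraic. The dimension of a semialgebraic set is at most that of its image under a projection plus the largest dimension of a fiber, and projections do not increase dimension \citep{bochnak}. The union of the subspaces $\mathcal E_{p',q'}$ therefore has codimension at least $n_0-2$. Adding this union to $\mathcal E$ completes the proof.
\end{proof}

\end{document}
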